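\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem*{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Forced waves without the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dyatlov and Zworski on the long time
behaviour of solutions to $iu_t-Pu=f$, where $P$ is a self-adjoint 0th order
pseudodifferential operator with Morse--Smale dynamics. Convergence follows from
one monotonicity formula for $e^{-itP}$. Lagrangian regularity of the limit, with
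the exact order, follows from one commutator estimate at energy zero.
\end{abstract}

\maketitle

\section{Introduction}

Colin de Verdi\`ere and Saint-Raymond \cite{CS} explained the concentration of
forced internal waves on attractors using a model in which the fluid is replaced
by a 0th order operator $P$ on a closed surface. Dyatlov and Zworski \cite{DZ}
then showed, under weaker assumptions, that the limiting profile is a Lagrangian
distribution of order $0$. This note gives a simpler proof of their theorem.

The proofs known to us study $(P-\omega\mp i0)^{-1}$ for all $\omega$ near $0$. In
\cite{CS,C} these operators are supplied by Mourre theory in the refined form of
\cite{JMP}, and the Lagrangian structure by normal forms and Fourier integral
operators. In \cite{DZ} they are constructed from radial estimates and a
uniqueness theorem for outgoing solutions. Applied to $f$, they are then shown to
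give Lagrangian distributions on a moving family of Lagrangians, with symbols
smooth in $\omega$. Stone's formula and stationary phase lead back to the
evolution. Later work on boundaries \cite{DWZ} and on viscosity \cite{FW} also
goes through resolvents.

We work directly with $v(t)=e^{-itP}\varphi(P)f$, where $\varphi$ is a cutoff near $0$.
A monotonicity formula shows that $v(t)$ moves to frequencies of size at least
$ct$ and leaves the repelling Lagrangian (\S\ref{s:prop}). Almost orthogonality
then makes $\int_0^\infty v(t)\,dt$ converge in $H^{-\frac12-}$ (\S\ref{s:asy}).
The limit is Lagrangian because a quantization of the Euler vector field nearly
preserves the equation (\S\ref{s:lag}). We need no limiting absorption principle,
uniqueness theorem, structural stability, normal form or oscillatory integral,
and the dynamics is used on one energy surface only.

The ingredients have a history. Escape functions and the Mourre inequality were
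brought to this problem in \cite{CS,C}. Lemma~\ref{l:velocity} is a minimal
velocity estimate of Sigal--Soffer type, see \cite{HSS}; Maspero \cite{Ma} used
such estimates to obtain decay of negative Sobolev norms. Our proof of it adapts
Soffer's observable $\tanh$ and his commutator formula \cite{So}, which we apply
to the integer part of the conjugate operator so that no analyticity is needed.
Lemma~\ref{l:sink} is an easy case of the sink estimate of Melrose \cite{Me}, see
\cite[\S E.4]{book}, and of its endpoint version due to Wang \cite{Wa}. Iterating
such an estimate to obtain Lagrangian regularity is the method of
\cite{HMV,HV} and \cite[Lemma~4.2]{DZ}. Lemma~\ref{l:W} is an operator version of
the commutation of $\xi\partial_\xi$ with the transport equation in
\cite[Lemma~4.5]{DZ}. None of these results is assumed: we quote only the textbook
facts listed in \S\ref{s:tools}.

\subsection{The main result}

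Let $M$ be a closed surface. We consider the problem
\begin{equation}\label{e:eq}
(i\partial_t-P)u(t)=f,\qquad u(0)=0,\qquad f\in C^\infty(M),
\end{equation}
whose solution is $u(t)=-i\int_0^te^{-isP}f\,ds$. We write $\|\cdot\|_s$ for the
norm of $H^s=H^s(M)$, $\|\cdot\|=\|\cdot\|_0$, and $H^{s-}=\bigcap_{s'<s}H^{s'}$.

\begin{theo}
Let $P$ satisfy \eqref{e:P} and \eqref{e:MS} below, and assume that $0$ is not an
eigenvalue of $P$ on $L^2$. Then the solution of \eqref{e:eq} can be written as
\[
u(t)=u_\infty+b(t)+\epsilon(t),\qquad u_\infty\in I^0(M;\Lambda_0^+)\subset H^{-\frac12-},
\]
where $b(t)$ is bounded in $L^2$ and $\epsilon(t)\to0$ in $H^{-\frac12-}$ as
$t\to\infty$. More precisely, $u_\infty=-(P-i0)^{-1}f$, and for all $s>\frac12$ and
$\eta>0$,
\begin{equation}\label{e:rate}
\|\epsilon(t)\|_{-s}\le C_{s,\eta}\,t^{\frac12-s+\eta},\qquad t\ge1.
\end{equation}
\end{theo}

Here $\Lambda_0^+$ is the attracting Lagrangian of \S\ref{s:ass} and $I^0$ is
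H\"ormander's class, recalled in \S\ref{s:lagdef}. This is the main theorem of
\cite{DZ}, with the rate \eqref{e:rate} added. The auxiliary results of \cite{DZ}
about the resolvent at nearby energies are neither used nor reproved.

\subsection{Assumptions on $P$}\label{s:ass}

The assumptions are those of \cite{DZ}. We denote by $\Psi^m$ the classical
(polyhomogeneous) pseudodifferential operators of order $m$ on $M$, and regard the
principal symbol $\sigma(A)$ as a homogeneous function on $T^*M\setminus0$. For
some smooth positive density on $M$ we require
\begin{equation}\label{e:P}
P\in\Psi^0,\qquad P=P^*\text{ on }L^2(M),\qquad dp\neq0\text{ on }p^{-1}(0),
\text{ where }p:=\sigma(P).
\end{equation}
Fix a Riemannian metric and let $\kappa(x,\xi)=(x,\xi/|\xi|)\in S^*M$. The vector
field $X:=\kappa_*(|\xi|H_p)$ is tangent to the closed surface
$\Sigma:=\kappa(p^{-1}(0))$. The dynamical assumption is that
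\begin{equation}\label{e:MS}
X|_\Sigma\text{ is a Morse--Smale vector field without zeros.}
\end{equation}
Thus $X$ has finitely many closed orbits in $\Sigma$, all hyperbolic, and every
trajectory tends to one of them in each time direction. Let $L^+$ and $L^-$ be the
unions of the attracting and of the repelling closed orbits, and put
$\Lambda_0^\pm:=\kappa^{-1}(L^\pm)$. Trajectories in $\Sigma\setminus L^\mp$ tend
to $L^\pm$ as $t\to\pm\infty$.

\subsection{Examples}

The proof uses two functions $k$ and $w$, homogeneous of degree one. For the
operators $P=\langle D\rangle^{-1}D_{x_2}-\beta\cos x_1$, $\beta\in\{\frac12,2\}$,
on $\mathbb T^2$ from \cite[\S1.3]{DZ}, one can take
\[
k=-\xi_1\sin x_1,\qquad w=\xi_1\sin x_1\cos x_1 .
\]
The first increases along the flow:
$H_pk=\beta(\sin^2x_1+|\xi|^{-2}\xi_1^2\cos^2x_1)>0$ on $p^{-1}(0)$. The second
generates, to first order, dilations about the circles $x_1=\pm\pi/2$ on which
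singularities form. Its role is clearest in the local model
$P=D_{x_1}^{-1}D_{x_2}-x_1$ of \cite{CS}. There $W=-x_1D_{x_1}$ satisfies
$i[W,P]=-P$, so that $W$ maps solutions of $Pu=0$ to solutions.

\subsection{Standard tools}\label{s:tools}

We use the pseudodifferential calculus and elliptic estimates \cite[\S18.1]{H3},
also for bounded families in the larger classes $\Psi^m_{1,0}$. We fix a linear
quantization $\Op$, and homogeneous symbols are tacitly cut off near $\xi=0$. Our
convention is $\sigma(i[A,B])=\{\sigma(A),\sigma(B)\}=H_{\sigma(A)}\sigma(B)$.
Three further facts are needed.

\begin{enumerate}
\item \emph{The sharp G\aa rding inequality} \cite[Theorem~18.1.14]{H3}. If
$A\in\Psi_{1,0}^{2s+1}$ has a nonnegative principal symbol, then
$\Re\langle Au,u\rangle\ge-C\|u\|_s^2$ for $u\in C^\infty$. The constant is uniform
for bounded families of operators and symbols.

\item \emph{Propagation of singularities} \cite[Theorem~26.1.1]{H4}. If
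$u\in\mathcal D'(M)$ and $Pu\in C^\infty$, then $\WF(u)$ is contained in
$p^{-1}(0)$ and is invariant under the flow of $H_p$.

\item \emph{Subprincipal symbols.} Identify functions with half-densities using
the given density. Then $A\in\Psi^m$ has a subprincipal symbol $\sub A$,
homogeneous of degree $m-1$. If $a=\sigma(A)$ and $b=\sigma(B)$, then
\begin{equation}\label{e:sub}
\begin{gathered}
\sub(AB)=a\sub B+b\sub A+\tfrac1{2i}\{a,b\},\\
\sub(i[A,B])=\{a,\sub B\}+\{\sub A,b\}.
\end{gathered}
\end{equation}
Both formulas are read off from the Weyl product \cite[Theorem~18.5.4]{H3}, since
in coordinates the Weyl symbol of $A$ is $a+\sub A$ modulo order $m-2$.
\end{enumerate}

\section{Geometric structure of the flow}

In this section we construct the functions $k$ and $w$.

\subsection{An escape function}

The next lemma is known \cite{CS,C}. We take the divergence identity from
\cite[\S3.2]{C} and replace the gluing argument given there by a time average, a
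familiar device in hyperbolic dynamics.

\begin{lemm}\label{l:k}
There is $k\in C^\infty(T^*M\setminus0;\RR)$, homogeneous of degree $1$, such that
$H_pk>0$ on $p^{-1}(0)$ and $\pm k>0$ on $\Lambda_0^\pm$.
\end{lemm}

\begin{proof}
Identify $p^{-1}(0)$ with $(0,\infty)\times\Sigma$ using $\rho=|\xi|$ and $\kappa$.
Then $H_p=\rho^{-1}X+a\partial_\rho$ with $a\in C^\infty(\Sigma)$. The Liouville
density $|dx\,d\xi/dp|$ is homogeneous of degree $2$, so it equals
$\rho\,d\rho\,d\mu$ for a density $\mu$ on $\Sigma$. Its invariance under $H_p$
says that $\operatorname{div}_\mu X=-a$. Hence
\[
J_t:=\exp\int_0^ta\circ e^{sX}\,ds
\]
is the reciprocal of the Jacobian of $e^{tX}$ with respect to $\mu$.

On an attracting orbit of period $\tau$, the Jacobian of $e^{\tau X}$ is the modulus
of the derivative of the Poincar\'e map. So $J_\tau\ge\lambda>1$ in a neighbourhood
of the orbit. Any compact subset of the basin eventually stays in that
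neighbourhood, and $J_{t+\tau}=J_t\cdot(J_\tau\circ e^{tX})$. Treating repelling
orbits in the same way, we find
\[
J_t\to\infty\quad\text{as }t\to\pm\infty,\quad\text{locally uniformly on }\Sigma\setminus L^\mp.
\]
These two open sets cover $\Sigma$, so $J_T+J_{-T}>2$ on $\Sigma$ for large $T$. Put
\[
k:=\rho\int_0^T(J_t-J_{-t})\,dt .
\]
Since $H_p(\rho J_t)=(X+a)J_t=\partial_tJ_t$, we have $H_pk=J_T+J_{-T}-2>0$. On
$L^\pm$, as $t\to+\infty$, we have $J_{\pm t}\to\infty$ and
$J_{\mp t}=1/(J_{\pm t}\circ e^{\mp tX})\to0$ uniformly. Thus $\pm k>0$ on
$\Lambda_0^\pm$ for large $T$. Any homogeneous extension of $k$ to $T^*M\setminus0$
has the required properties.
\end{proof}

\subsection{Dilations of the attracting Lagrangian}

From now on $\Lambda:=\Lambda_0^+$.

\begin{lemm}\label{l:w}
The cone $\Lambda$ is Lagrangian. There is $w\in C^\infty(T^*M\setminus0;\RR)$,
homogeneous of degree $1$, such that at every point of $\Lambda$ the differentials
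$dw$, $dp$ are independent and
\[
w=0,\qquad H_w=\xi\partial_\xi,\qquad H_wp+p=0,\qquad d(H_wp+p)=0 .
\]
\end{lemm}

\begin{proof}
As $X\ne0$, the fields $H_p$ and $\xi\partial_\xi$ form a frame of $T\Lambda$. The
form $\xi\,dx$ annihilates both, because $\xi\partial_\xi p=0$. Thus it vanishes on
$T\Lambda$, and $\Lambda$ is Lagrangian.

In particular $\xi\,dx$ is conormal to $L^+\subset S^*M$. Using a tubular
neighbourhood, choose a function on $S^*M$ which vanishes on $L^+$ and has
differential $-\xi\,dx$ there. Let $w$ be its extension of degree $1$. At points of
$\Lambda$ we then have $w=0$ and $dw=-\xi\,dx$ (both forms annihilate
$\xi\partial_\xi$), that is, $H_w=\xi\partial_\xi$. So $H_w$ and $H_p$ are
independent on $\Lambda$, and $e:=H_wp+p$ vanishes there. Finally,
$H_w-\xi\partial_\xi$ vanishes on $\Lambda$ and $H_p$ is tangent to $\Lambda$, so
\[
H_e=[H_w,H_p]+H_p=[\xi\partial_\xi,H_p]+H_p=0\quad\text{on }\Lambda.\qedhere
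\]
\end{proof}

\section{Propagator estimates}\label{s:prop}

Multiplying $k$ by a constant, we may assume by compactness that
\begin{equation}\label{e:five}
H_pk+C_0p^2\ge5\quad\text{on }T^*M\setminus0 .
\end{equation}
Let $K\in\Psi^1$ be symmetric with $\sigma(K)=k$. It is essentially self-adjoint on
$C^\infty$. Indeed, commutators of $K$ with Friedrichs mollifiers tend to $0$
strongly on $L^2$, so every $u\in L^2$ with $Ku\in L^2$ is a limit of smooth
functions in the graph norm. Put
\[
\Pi_n:=\mathbf 1_{[n,n+1)}(K),\qquad N:=\sum_{n\in\ZZ}n\Pi_n,\qquad\text{so that }\|K-N\|\le1 .
\]

\subsection{Commutators}

Call a bounded operator $R$ on $L^2$ \emph{regular} if it preserves $C^\infty$ and
all the iterated commutators $\ad_K^jR$ are bounded on $L^2$. Such an operator
preserves the domain of $K$, and $[N,R]=[K,R]-[K-N,R]$ is bounded.

\begin{lemm}\label{l:reg}
For $\theta\in C^\infty(\RR)$ the operator $\theta(P)$ is regular.
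\end{lemm}

\begin{proof}
As $P$ is bounded on each $H^s$, so is $e^{itP}$. For $A\in\Psi^1$ we have
$\ad_A^jP\in\Psi^0$ and $[A,e^{itP}]=i\int_0^te^{isP}[A,P]e^{i(t-s)P}ds$. By
induction, $\|\ad_A^je^{itP}\|\le C_j\langle t\rangle^j$. We may assume that
$\theta\in C_c^\infty$. Then $\theta(P)=\frac1{2\pi}\int\hat\theta(t)e^{itP}dt$
shows that $\ad_A^j\theta(P)$ is bounded. With $A$ elliptic this implies that
$\theta(P)$ preserves every $H^j$. It remains to take $A=K$.
\end{proof}

\begin{lemm}\label{l:tanh}
For $0<h\le1$ and $y\in\RR$ let $F=\tanh(h(N-y))$ and $S=\sech(h(N-y))$. If $R$ is
regular, then in operator norm and uniformly in $y$,
\[
[F,R]=hS\big([N,R]+\mathcal O(h)\big)S+\mathcal O(h^\infty),\qquad
[S,R]=\mathcal O(h)S+\mathcal O(h^\infty).
\]
\end{lemm}

\begin{proof}
Write $R_{mn}=\Pi_mR\Pi_n$. Since $[K,R]_{mn}=(m-n)R_{mn}+[K-N,R_{mn}]$, we have
$(|m-n|-2)\|R_{mn}\|\le\|[K,R]_{mn}\|$. Iterating this gives
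$\|R_{mn}\|=\mathcal O(\langle m-n\rangle^{-\infty})$. Put
$R_d:=\sum_nR_{n+d,n}$ for $d\in\ZZ$. By orthogonality
$\|R_d\|=\mathcal O(\langle d\rangle^{-\infty})$, and
\[
R=\sum_dR_d,\qquad[N,R]=\sum_dd\,R_d,\qquad\theta(N)R_d=R_d\,\theta(N+d)
\]
for any bounded function $\theta$. The terms with $|d|>1/h$ contribute
$\mathcal O(h^\infty)$ to $R$ and to $[N,R]$. For $|d|\le1/h$ we use the elementary
facts
\[
\begin{gathered}
\tanh(a+b)-\tanh a=\sinh b\,\sech(a+b)\sech a,\\
|\sech(a+b)-\sech a|\le(e^{|b|}-1)\sech a,
\end{gathered}
\]
with $a=h(N-y)$ and $b=hd$. They give
\[
[F,R_d]=\sinh(hd)\,SR_dS=\big(hd+\mathcal O(h^2d^2)\big)SR_dS,\qquad
[S,R_d]=R_d\,\mathcal O(h|d|)\,S .
\]
Summing over $d$ proves the lemma.
\end{proof}

The spectral assumption is used only in the following Mourre inequality.

\begin{lemm}\label{l:mourre}
There is $\chi\in C_c^\infty(\RR;[0,1])$, equal to $1$ near $0$, such that
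\[
i[P,N]\ge2-CQ^2,\qquad Q:=1-\chi(P).
\]
\end{lemm}

\begin{proof}
By \eqref{e:five} and the sharp G\aa rding inequality,
\[
\langle i[P,K]u,u\rangle\ge5\|u\|^2-C_0\|Pu\|^2-C_1\|u\|_{-1/2}^2,\qquad u\in L^2.
\]
We claim that $C_1\|u\|_{-1/2}^2\le\|u\|^2+C\|Pu\|^2$ for some $C$. Otherwise there
are unit vectors $u_n$ with $C_1\|u_n\|_{-1/2}^2>1+n\|Pu_n\|^2$. Then $Pu_n\to0$, so
$u_n\to0$ weakly because $P$ is injective. By compactness $\|u_n\|_{-1/2}\to0$, a
contradiction.

Moreover $|\langle[P,K-N]u,u\rangle|\le2\|u\|\|Pu\|\le\|u\|^2+\|Pu\|^2$. Altogether
$i[P,N]\ge3-C_2P^2$. If $\chi$ is supported in $\{\lambda:C_2\lambda^2\le1\}$, then
$C_2P^2\le1+C_2\|P\|^2Q^2$, and the lemma follows.
\end{proof}

\subsection{Decay of the propagator}

Fix $\varphi\in C_c^\infty(\RR)$, equal to $1$ near $0$, with $\chi\varphi=\varphi$.
Put
\begin{equation}\label{e:v}
g:=\varphi(P)f,\qquad v(t):=e^{-itP}g .
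\end{equation}
Then $g\in C^\infty$ by Lemma~\ref{l:reg}, and $Qv(t)=0$. Constants below may depend
on $f$, and $j$ denotes an arbitrary positive integer.

\begin{lemm}\label{l:velocity}
For $t\ge0$ and $n\le t/2$ we have $\|\Pi_nv(t)\|\le C_j(1+t+|n|)^{-j}$.
\end{lemm}

\begin{proof}
Fix $\tau\ge1$. Let $F(t)$ and $S(t)$ be the operators of Lemma~\ref{l:tanh} with
$h=\tau^{-1/2}$ and $y=t-\tau$, so that $\partial_tF=-hS^2$. Since $Qv=0$, that lemma
gives
\[
\|QSv\|=\|[Q,S]v\|\le Ch\|Sv\|+\mathcal O(h^\infty).
\]
Using it again, together with Lemma~\ref{l:mourre}, we obtain
\[
\begin{aligned}
\partial_t\langle Fv,v\rangle
&=h\big\langle(i[P,N]-1+\mathcal O(h))Sv,Sv\big\rangle+\mathcal O(h^\infty)\\
&\ge h(1-Ch)\|Sv\|^2-\mathcal O(h^\infty)\ \ge\ -C_j\tau^{-j}.
\end{aligned}
\]
Next, the inequality $1-\tanh a\le2e^{-2a}$ shows that
\[
1-F(0)\le2\cdot\mathbf 1_{N\le-\tau/2}+2e^{-\sqrt\tau}.
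\]
As $K^jg\in L^2$ for every $j$, it follows that
$\langle(1-F(0))g,g\rangle\le C_j\tau^{-j}$. Integrating in time, we get for all
$t\ge0$ and $\tau\ge1$
\[
\|\mathbf 1_{N\le t-\tau}\,v(t)\|^2\le\langle(1-F(t))v(t),v(t)\rangle\le C_j(1+t)\tau^{-j}.
\]
Now take $\tau=t-n$, which is at least $(t+|n|)/3$ when $n\le t/2$. This proves the
lemma for $t+|n|\ge3$, and the remaining case is trivial.
\end{proof}

We translate this into Sobolev estimates.

\begin{lemm}\label{l:decay}
Let $B\in\Psi^0$ satisfy $\WF(B)\subset\{k<0\}$. Then for $t\ge0$,
\begin{align}
\|v(t)\|_{-j}&\le C_j\langle t\rangle^{-j},\label{e:low}\\
\|Bv(t)\|_j&\le C_j\langle t\rangle^{-2}.\label{e:in}
\end{align}
\end{lemm}

\begin{proof}
Since $K^j\in\Psi^j$, we have $\|\langle N\rangle^ju\|\le C\|u\|_j$. By duality
$\|v(t)\|_{-j}^2\le C\sum_n\langle n\rangle^{-2j}\|\Pi_nv(t)\|^2$. The terms with
$n>t/2$ sum to at most $C\langle t\rangle^{-2j}\|g\|^2$, and Lemma~\ref{l:velocity}
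handles the others. This proves \eqref{e:low}.

For \eqref{e:in} it is enough to show that
\begin{equation}\label{e:BPi}
\|B\Pi_n\|_{L^2\to H^j}\le C_j\langle n\rangle^{j}\quad(n\in\ZZ),\qquad
\|B\Pi_n\|_{L^2\to H^j}\le C_j\langle n\rangle^{-3}\quad(n\ge0).
\end{equation}
Indeed, in $Bv(t)=\sum_nB\Pi_nv(t)$ we can then use the first bound and
Lemma~\ref{l:velocity} for $n\le t/2$, and the second bound for $n>t/2$. The first
bound follows from the elliptic estimate $\|Bu\|_j\le C(\|K^ju\|+\|u\|)$.

The second holds because $K-n$ is elliptic on $\{k<0\}$ uniformly in $n\ge0$. In
detail, say that a family $(B_n)_{n\ge0}$ has \emph{order $m$} if it is bounded in
$\Psi_{1,0}^m$ and uniformly of order $-\infty$ outside some closed conic subset of
$\{k<0\}$. We claim that every such family satisfies
\begin{equation}\label{e:fam}
\sup_{n\ge0}\|B_n\Pi_n\|_{L^2\to H^j}<\infty .
\end{equation}
This is clear for $m\le-j$. In general, $B_n$ has a principal symbol $b_n$, bounded
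in $S^m_{1,0}$ and supported in a fixed set $\{k\le-c|\xi|,\ |\xi|\ge1\}$. There
$|k-n|\ge c|\xi|$, so $b_n':=b_n/(k-n)$ is bounded in $S^{m-1}_{1,0}$. By linearity
of $\Op$,
\[
B_n=\Op(b_n')(K-n)+B_n'',\qquad
B_n''=\big(B_n-\Op(b_n)\big)+\big(\Op(b_n'k)-\Op(b_n')K\big).
\]
The families $\Op(b_n')$ and $B_n''$ have order $m-1$, and $K-n$ acts on the range
of $\Pi_n$ with norm at most $1$. So \eqref{e:fam} follows by induction on $m$.
Apply it to the constant family $B(K+1)^3$. Since $K+1\ge n+1$ on the range of
$\Pi_n$, we obtain the second bound in \eqref{e:BPi}.
\end{proof}

\section{Lagrangian structure of outgoing solutions}\label{s:lag}

In this section we show that $Pu\in C^\infty$ and $\WF(u)\subset\Lambda$ imply
$u\in I^0(M;\Lambda)$. The argument takes place near $\Lambda$ and does not involve
the evolution.

\subsection{Lagrangian distributions}\label{s:lagdef}

Let $\mathcal B$ be the Besov space
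${}^\infty H_{(-1/2)}(M)=B^{-1/2}_{2,\infty}(M)$. It consists of the distributions
$u$ such that, for every cutoff $\psi$ supported in a coordinate chart,
\begin{equation}\label{e:besov}
\sup_{0<h\le1}\ h\int_{|\xi|\le1/h}|\widehat{\psi u}(\xi)|^2\,d\xi<\infty .
\end{equation}
It is contained in $H^{-\frac12-}$ and, by interpolation, preserved by $\Psi^0$; see
\cite[\S B.1]{H3}. By definition \cite[Definition~25.1.1]{H4},
$u\in I^0(M;\Lambda)$ means that
\begin{equation}\label{e:I0}
A_1\cdots A_\ell\,u\in\mathcal B\quad\text{whenever }\ell\ge0,\ A_j\in\Psi^1,\ \sigma(A_j)|_\Lambda=0 .
\end{equation}

\subsection{An estimate at the sink}

Let $\mathcal Z:=\{Z\in\Psi^{-1}:\sigma(Z)|_\Lambda=0\}$.

\begin{lemm}\label{l:sink}
Let $u\in\mathcal D'(M)$ satisfy $\WF(u)\subset\Lambda$.
\begin{enumerate}
\item[(a)] If $(P+Z)u\in H^{\frac12-}$ for some $Z\in\mathcal Z$, then $u\in H^{-\frac12-}$.
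\item[(b)] If $Pu\in H^1$, then $u\in\mathcal B$.
\end{enumerate}
\end{lemm}

\begin{proof}
Both parts come from one computation, with a parameter $\alpha>0$ in case (a), and
with $\alpha=0$, $Z=0$ in case (b). Choose $r>0$ on $T^*M\setminus0$, homogeneous of
degree $1$ and equal to $k$ near $\Lambda$. By \eqref{e:five}, on a small conic
neighbourhood $U$ of $\Lambda$ we have $H_pr\ge1$ and $2r|\sigma(Z)|\le\alpha$. For
$0<h\le1$ put
\[
\begin{gathered}
a_h:=r^{-2\alpha}(1+hr)^{-2},\qquad A_h:=\tfrac12\big(\Op(a_h)+\Op(a_h)^*\big),\\
T_h:=i\big(A_h(P+Z)-(P+Z^*)A_h\big).
\end{gathered}
\]
The family $A_h$ is bounded in $\Psi_{1,0}^{-2\alpha}$, and $T_h$ is bounded in
$\Psi_{1,0}^{-2\alpha-1}$. On $U$, the principal symbol of $T_h$ satisfies
\[
-H_pa_h-2a_h\Im\sigma(Z)
=2a_h\Big(\Big(\frac\alpha r+\frac h{1+hr}\Big)H_pr-\Im\sigma(Z)\Big)
\ge a_h\Big(\frac\alpha r+\frac h{1+hr}\Big).
\]
Suppose for the moment that
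\begin{equation}\label{e:hyp}
u\in H^{-\alpha-1},\qquad\sup_h|\langle(P+Z)u,A_hu\rangle|<\infty .
\end{equation}
For fixed $h$ the operator $A_h$ has order $-2\alpha-2$. So the pairings make sense,
and $\langle T_hu,u\rangle=-2\Im\langle(P+Z)u,A_hu\rangle$ is bounded in $h$.

Take a real cutoff $\psi$ in a chart, and $\zeta\in C_c^\infty(\RR^2;[0,1])$ equal to
$1$ on the unit ball. The smoothing operators
\[
G_h:=\psi\,\langle D\rangle^{-2\alpha}\big(\alpha\langle D\rangle^{-1}+h\big)\zeta(hD)\,\psi
\]
are bounded in $\Psi_{1,0}^{-2\alpha-1}$. For a small $c>0$ independent of $h$, the
principal symbol of $T_h-cG_h$ is nonnegative on $U$. Choose $Y\in\Psi^0$ with
$\WF(Y)\subset U$ and $\WF(1-Y)\cap\Lambda=\emptyset$. The sharp G\aa rding
inequality for $Y^*(T_h-cG_h)Y$, extended to $H^{-\alpha-1}$ by density, gives
$\langle(T_h-cG_h)Yu,Yu\rangle\ge-C\|u\|^2_{-\alpha-1}$. As $u-Yu\in C^\infty$,
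replacing $Yu$ by $u$ changes the left side by $\mathcal O(1)$. Hence
$\langle G_hu,u\rangle$ is bounded, and so
\begin{equation}\label{e:flux}
\sup_{0<h\le1}\int_{|\xi|\le1/h}\langle\xi\rangle^{-2\alpha}
\big(\alpha\langle\xi\rangle^{-1}+h\big)|\widehat{\psi u}(\xi)|^2\,d\xi<\infty .
\end{equation}

(a) We have $u\in H^{-\frac12-\beta}$ for some $\beta>0$. Take
$\alpha=\max(\beta-\frac12,\frac23\beta)$. Then $u\in H^{-\alpha-1}$, and $A_hu$ is
bounded in $H^{-\frac12+2\alpha-\beta}$ with $2\alpha-\beta>0$. Thus \eqref{e:hyp}
holds, and \eqref{e:flux} gives $u\in H^{-\frac12-\alpha}$. Repeating this step makes
$\beta$ arbitrarily small.

(b) By (a) we have $u\in H^{-1}$. So with $\alpha=0$ the family $A_hu$ is bounded in
$H^{-1}$, and \eqref{e:hyp} holds. In this case \eqref{e:flux} is \eqref{e:besov}.
\end{proof}

\subsection{Lagrangian regularity}

With $w$ from Lemma~\ref{l:w}, fix
\[
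W\in\Psi^1,\qquad\sigma(W)=w,\qquad\sub W=0 .
\]
We write $A\equiv A'$ if $\WF(A-A')\cap\Lambda=\emptyset$. Since $w$ and $p$ are
defining functions of $\Lambda$, Taylor's formula and a partition of unity show that
a homogeneous function vanishing on $\Lambda$ equals $a_1w+a_2p$ near $\Lambda$, with
$a_1,a_2$ homogeneous. Hence every $A\in\Psi^m$ with $\sigma(A)|_\Lambda=0$ can be
written as
\begin{equation}\label{e:div}
A\equiv A_1W+A_2P+A_3,\qquad A_1,A_3\in\Psi^{m-1},\quad A_2\in\Psi^m .
\end{equation}

\begin{lemm}\label{l:W}
There are $B\in\Psi^0$ and $Z_0,Z_1\in\mathcal Z$ such that
\[
PW\equiv(W+B)P+Z_1W+Z_0 .
\]
\end{lemm}

\begin{proof}
Let $E:=i[W,P]+P\in\Psi^0$. By Lemma~\ref{l:w}, $\sigma(E)$ and $d\sigma(E)$ vanish
on $\Lambda$. Write $E\equiv A_1W+A_2P+A_3$ as in \eqref{e:div}. On $\Lambda$ we have
$\sigma(A_1)\,dw+\sigma(A_2)\,dp=0$, so $\sigma(A_1)$ and $\sigma(A_2)$ vanish there.

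Now compare subprincipal symbols on $\Lambda$. Since $\sub P$ is homogeneous of
degree $-1$, formula \eqref{e:sub} gives
\[
\sub E=H_w\sub P+\sub P=(\xi\partial_\xi+1)\sub P=0\quad\text{on }\Lambda .
\]
The Poisson bracket of two functions vanishing on a Lagrangian also vanishes on it.
So \eqref{e:sub} gives $\sub(A_1W)=\sub(A_2P)=0$ on $\Lambda$, and therefore
$\sigma(A_3)|_\Lambda=0$. As $PW=WP+i(E-P)$, we can take $B=i(A_2-1)$, $Z_1=iA_1$
and $Z_0=iA_3$.
\end{proof}

\begin{lemm}\label{l:lag}
If $u\in\mathcal D'(M)$, $Pu\in C^\infty$ and $\WF(u)\subset\Lambda$, then
$u\in I^0(M;\Lambda)$.
\end{lemm}

\begin{proof}
Put $u_\ell:=W^\ell u$, so that $\WF(u_\ell)\subset\Lambda$. We first show that
\begin{equation}\label{e:tri}
Pu_\ell\in\mathcal Zu_0+\dots+\mathcal Zu_\ell+C^\infty .
\end{equation}
For $\ell=0$ this is assumed. By Lemma~\ref{l:W},
$Pu_{\ell+1}=(W+B)Pu_\ell+Z_1u_{\ell+1}+Z_0u_\ell$ modulo $C^\infty$. For
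$Z\in\mathcal Z$ we have
\[
(W+B)Zu_j=Zu_{j+1}+([W,Z]+BZ)u_j,
\]
and $[W,Z]+BZ\in\mathcal Z$ because $H_w$ is tangent to $\Lambda$. So \eqref{e:tri}
follows by induction.

If $u_j\in H^{-\frac12-}$ for all $j<\ell$, then \eqref{e:tri} gives
$(P+Z)u_\ell\in H^{\frac12-}$ for some $Z\in\mathcal Z$. By Lemma~\ref{l:sink}(a) and
induction, $u_\ell\in H^{-\frac12-}$ for all $\ell$. Then \eqref{e:tri} shows that
$Pu_\ell\in H^{\frac12-}$. Using \eqref{e:div} with $m=-1$, we gain one more
derivative:
\[
\mathcal Zu_j\subset\Psi^{-2}u_{j+1}+\Psi^{-1}Pu_j+\Psi^{-2}u_j+C^\infty\subset H^{\frac32-}.
\]
Thus $Pu_\ell\in H^1$ by \eqref{e:tri}, and Lemma~\ref{l:sink}(b) gives
$u_\ell\in\mathcal B$ for all $\ell$.

Consider the space of finite sums $\mathcal U:=C^\infty+\sum_\ell\Psi^0u_\ell$. It
contains $u$ and is contained in $\mathcal B$. Let $A\in\Psi^1$ with
$\sigma(A)|_\Lambda=0$, and let $A'\in\Psi^0$. Applying \eqref{e:div} to $AA'$ and
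then using \eqref{e:tri}, we get
\[
AA'u_\ell\in\Psi^0u_{\ell+1}+\Psi^1Pu_\ell+\Psi^0u_\ell+C^\infty\subset\mathcal U .
\]
Hence $A\,\mathcal U\subset\mathcal U$, which proves \eqref{e:I0}.
\end{proof}

\section{An asymptotic result}\label{s:asy}

We return to $v(t)$, defined in \eqref{e:v}. By \eqref{e:low} it is absolutely
integrable over $[0,\infty)$ with values in $H^{-2}$. Almost orthogonality of its
values improves the space.

\begin{lemm}\label{l:tail}
For $s>\frac12$, $\eta>0$ and $t\ge1$,
\[
\Big\|\int_t^\infty v(\tau)\,d\tau\Big\|_{-s}\le C_{s,\eta}\,t^{\frac12-s+\eta}.
\]
\end{lemm}

\begin{proof}
Let $V_T:=\int_T^{2T}v(\tau)\,d\tau$ for $T\ge1$. For $\tau\ge\tau'$, unitarity and
\eqref{e:low} give
\[
|\langle v(\tau),v(\tau')\rangle|=|\langle v(\tau-\tau'),g\rangle|
\le C\langle\tau-\tau'\rangle^{-2}\|g\|_2 .
\]
Therefore $\|V_T\|\le CT^{1/2}$. By \eqref{e:low} we also have
$\|V_T\|_{-j}\le C_jT^{1-j}$. For $j>s$, interpolation gives
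\[
\|V_T\|_{-s}\le C\|V_T\|^{1-s/j}\|V_T\|_{-j}^{s/j}\le C\,T^{\frac12-s+\frac s{2j}} .
\]
Choose $j$ with $\frac s{2j}<\min(\eta,s-\frac12)$ and sum over $T=t,2t,4t,\dots$.
\end{proof}

\section{Proof of the Main Theorem}

Let $\theta(\lambda):=(1-\varphi(\lambda))/\lambda$, which is a smooth function.
Splitting $f=g+(1-\varphi(P))f$, we have
\[
u(t)=-i\int_0^tv(\tau)\,d\tau+(e^{-itP}-1)\theta(P)f=u_\infty+b(t)+\epsilon(t),
\]
where
\[
\begin{gathered}
u_\infty:=-i\int_0^\infty v(\tau)\,d\tau-\theta(P)f,\\
b(t):=e^{-itP}\theta(P)f,\qquad\epsilon(t):=i\int_t^\infty v(\tau)\,d\tau .
\end{gathered}
\]
The $L^2$ norm of $b(t)$ is constant. Lemma~\ref{l:tail} gives \eqref{e:rate}, and in
particular $\epsilon(t)\to0$ in $H^{-\frac12-}$. For $\delta>0$ we have
$(P-i\delta)^{-1}g=i\int_0^\infty e^{-\delta\tau}v(\tau)\,d\tau$. Dominated
convergence and the spectral theorem then show that
$u_\infty=-\lim_{\delta\to0+}(P-i\delta)^{-1}f$ in $H^{-2}$. Consequently
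$Pu_\infty=-f\in C^\infty$.

It remains to locate $\WF(u_\infty)$. By Lemma~\ref{l:reg},
$\theta(P)f\in C^\infty$. So \eqref{e:in} shows that $Bu_\infty\in C^\infty$ whenever
$B\in\Psi^0$ and $\WF(B)\subset\{k<0\}$. As $k<0$ on $\Lambda_0^-$, the set
$\kappa(\WF(u_\infty))$ does not meet $L^-$. By propagation of singularities it is a
closed subset of $\Sigma$, invariant under the flow of $X$. Every trajectory in
$\Sigma\setminus L^+$ tends to $L^-$ as $t\to-\infty$, so this set is contained in
$L^+$. Thus $\WF(u_\infty)\subset\Lambda_0^+$, and Lemma~\ref{l:lag} gives
$u_\infty\in I^0(M;\Lambda_0^+)$. \qed

\begin{thebibliography}{DyZw19b}

\bibitem[CdV20]{C} Yves Colin de Verdi\`ere,
\emph{Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves,}
Anal. PDE \textbf{13}(2020), 1521--1537; arXiv:1804.03367.

\bibitem[CS20]{CS} Yves Colin de Verdi\`ere and Laure Saint-Raymond,
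\emph{Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0,}
Comm. Pure Appl. Math. \textbf{73}(2020), 421--462.

\bibitem[DWZ25]{DWZ} Semyon Dyatlov, Jian Wang, and Maciej Zworski,
\emph{Mathematics of internal waves in a two-dimensional aquarium,}
Anal. PDE \textbf{18}(2025), 1--92.

\bibitem[DyZw19a]{DZ} Semyon Dyatlov and Maciej Zworski,
\emph{Microlocal analysis of forced waves,}
Pure Appl. Anal. \textbf{1}(2019), 359--384; arXiv:1806.00809.

\bibitem[DyZw19b]{book} Semyon Dyatlov and Maciej Zworski,
\emph{Mathematical theory of scattering resonances,}
Graduate Studies in Mathematics \textbf{200}, AMS, 2019.

\bibitem[FrWr25]{FW} Nicolas Frantz and Micha\l{} Wrochna,
\emph{Long-time evolution of forced waves in the low viscosity regime,}
arXiv:2508.00189.

\bibitem[HaVa15]{HV} Nick Haber and Andr\'as Vasy,
\emph{Propagation of singularities around a Lagrangian submanifold of radial points,}
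Bull. Soc. Math. France \textbf{143}(2015), 679--726.

\bibitem[HMV04]{HMV} Andrew Hassell, Richard Melrose, and Andr\'as Vasy,
\emph{Spectral and scattering theory for symbolic potentials of order zero,}
Adv. Math. \textbf{181}(2004), 1--87.

\bibitem[H\"oIII]{H3} Lars H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators III,} Springer, 1985.

\bibitem[H\"oIV]{H4} Lars H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators IV,} Springer, 1985.

\bibitem[HSS99]{HSS} Walter Hunziker, Israel Michael Sigal, and Avy Soffer,
\emph{Minimal escape velocities,}
Comm. Partial Differential Equations \textbf{24}(1999), 2279--2295.

\bibitem[JMP84]{JMP} Arne Jensen, \'Eric Mourre, and Peter Perry,
\emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory,}
Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41}(1984), 207--225.

\bibitem[Ma21]{Ma} Alberto Maspero,
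\emph{Growth of Sobolev norms in linear Schr\"odinger equations as a dispersive phenomenon,}
arXiv:2101.09055.

\bibitem[Me94]{Me} Richard Melrose,
\emph{Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces,}
in \emph{Spectral and scattering theory} (M. Ikawa, ed.), Marcel Dekker, 1994.

\bibitem[So11]{So} Avy Soffer,
\emph{Monotonic local decay estimates,} arXiv:1110.6549.

\bibitem[Wa20]{Wa} Jian Wang,
\emph{Sharp radial estimates in Besov spaces,} arXiv:2003.11218.

\end{thebibliography}
\end{document}
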